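\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}

\begin{document}


\title[Projections onto planes without Fourier restriction]
{Certain families of projections in $\bbR^3$\\ without Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Oberlin--Oberlin dimension bounds for projections
along a nondegenerate curve of directions in $\bbR^3$. The restriction theorem
for cones is replaced by the observation that any two of the projections share
a linear functional.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A $C^2$ curve $\gamma:[0,1]\to S^2$ is called \emph{nondegenerate} when
$\gamma(t)$, $\gamma'(t)$, $\gamma''(t)$ are linearly independent for every $t$.
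Fix such a curve and write $\pi_t$ for orthogonal projection onto
$\gamma(t)^\perp$. K.~F\"assler and T.~Orponen \cite{FO} asked how large
$\pi_t(B)$ must be, for almost every $t$, when $B\subset\bbR^3$ has Hausdorff
dimension $\dim(B)=\alpha$. D.~Oberlin and R.~Oberlin \cite{OO} extended a
conical restriction estimate of Erdo\u{g}an \cite{E} and deduced that, almost
everywhere,

\smallskip
(a) $\dim(\pi_t(B))\ge 3\alpha/4$ if $1\le\alpha\le2$, and

(b) $\dim(\pi_t(B))\ge\min\{\alpha-1/2,\,2\}$ if $2\le\alpha\le3$.
\smallskip

\noindent (The arXiv version of \cite{OO} omits the minimum with $2$ in (b). It is
needed because $\pi_t(B)$ lies in a plane, and the result is quoted this way in
\cite{O} and \cite{OV}.) Stronger bounds followed. Orponen and Venieri \cite{OV}
obtained $\min\{\alpha,1+\alpha/3\}$ when $\gamma$ is a circle, using Marstrand's
three circles lemma, and Harris made further progress in \cite{H1} and \cite{H2}.
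The sharp value $\min\{\alpha,2\}$ was established by Gan, Guo, Guth, Harris,
Maldague, and Wang \cite{G} by means of decoupling for cones. Our aim is a proof
of (a) and (b) which needs none of these tools. It gives slightly more:

\begin{theorem}\label{projection}
Let $\gamma$ be nondegenerate and let $B\subset\bbR^3$ be compact, with
$\dim(B)=\alpha\ge1$. Then, for almost every $t\in[0,1]$,
\begin{align*}
&\dim\big(\pi_t(B)\big)\ge(\alpha+1)/2 &&\text{if } 1\le\alpha\le2,\\
&\dim\big(\pi_t(B)\big)\ge\alpha-1/2 &&\text{if } 2\le\alpha\le5/2,\\
&\pi_t(B)\text{ has positive area} &&\text{if } 5/2<\alpha\le3.
\end{align*}
\end{theorem}

\noindent This contains (a) and (b), since $(\alpha+1)/2\ge3\alpha/4$ for
$\alpha\le2$. The statement is not new: Harris \cite[Theorem 1.2]{H1} obtained
exactly these bounds by refining the method of \cite{OO}. Our contribution is the
proof.

We work with a local model. Let $I\subset[-1,1]$ be a compact interval and let
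$\phi\in C^2(I)$ satisfy
\begin{equation}\label{phi}
|\phi|\le1,\qquad |\phi'|\le1,\qquad |\phi''|\ge m>0 .
\end{equation}
For $t\in I$ and $x\in\bbR^3$ put
\[
\Gamma(t)=\big(1,t,\phi(t)\big),\qquad
P_t(x)=\big(x_2-t\,x_1,\ x_3-\phi(t)\,x_1\big),
\]
so that $\Gamma(t)$ spans the kernel of $P_t$. Theorem \ref{projection} is a
consequence of the following estimates for the mass of a typical tube.

\begin{theorem}\label{tubes}
Let $0<a<3$ and let $\mu$ be a Borel probability measure on $\bbR^3$, with
support of diameter at most $1$, such that
\begin{equation}\label{frostman}
\mu\big(B(x,r)\big)\le c\,r^a,\qquad x\in\bbR^3,\ r>0 .
\end{equation}
For $0<\delta\le1$ define
$h_\delta(y,t)=\mu\big(\{x:|P_t(x-y)|\le\delta\}\big)$.

\smallskip
{\rm(i)} If $0<\sigma<\min\{a,1\}$, then
\[
\int_I\int h_\delta(y,t)^{1/4}\,d\mu(y)\,dt\lesssim\delta^{(a+\sigma)/8}.
\]

{\rm(ii)} If $0<s\le2$ and $s+1/2<a$, then
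\[
\int_I\int h_\delta(y,t)\,d\mu(y)\,dt\lesssim\delta^{s}.
\]
The implied constants depend only on $m,c,a$ and on $\sigma$ or $s$.
\end{theorem}

\noindent The idea behind (i) is that two projections $P_t$, $P_u$ together
determine a point, and that they also have a linear functional $L_{t,u}$ in
common. The first fact accounts for the exponent $a$. Since $\phi$ is curved, the
$L_{t,u}$ form a two-parameter family to which Kaufman's averaging \cite{K}
applies, and this accounts for $\sigma$. We settle for the moment of order $1/4$,
in place of the averaged energies of \cite{OO} and \cite{H1}, and so nearly
parallel directions need no separate treatment.

The closest earlier arguments that we know are those of \cite{O}, where two cones
are intersected, and \cite{OV}, where $h_\delta$ is studied by counting triples of
tubes through a point. Our count of pairs resembles Wolff's hairbrush \cite{W}. It
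can be viewed as a form of the submodular inequality for entropy, whose analogue
for covering numbers is applied to projections in \cite[\S7]{BHZ}. Part (ii) uses
the Fourier transform in the manner of \cite{F} and \cite{OO}, and is a version of
the familiar $L^2$ gain of $1/4$ derivative for restricted X-ray transforms (see
\cite{GS}). None of these results is used below. We quote only three standard facts
from \cite{M}, each stated where it is needed.

We deduce Theorem \ref{projection} from Theorem \ref{tubes} in \S2 and prove
Theorem \ref{tubes} in \S3. Two calculus lemmas needed in \S3 are proved in \S4.

\section{Proof of Theorem \ref{projection}}

Fix $t_0\in(0,1)$ and choose orthonormal coordinates in which
$\gamma(t_0)=(1,0,0)$ and $\gamma'(t_0)=(0,\rho,0)$ with $\rho>0$. Nondegeneracy
gives $\gamma_3''(t_0)\ne0$. Near $t_0$ the function $\tau=\gamma_2/\gamma_1$ is a
$C^2$ change of parameter, and $\gamma/\gamma_1=(1,\tau,\phi(\tau))$ for a $C^2$
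function $\phi$ with
\[
\phi(0)=\phi'(0)=0,\qquad \rho^2\phi''(0)=\gamma_3''(t_0)\ne0 .
\]
Thus \eqref{phi} holds on a small interval $I$ centered at $0$. The maps $\pi_t$ and
$P_\tau$ have the same kernel, so $\pi_t(B)$ and $P_\tau(B)$ differ by a linear
isomorphism. Countably many such neighborhoods cover $(0,1)$, so it suffices to
prove the theorem for the maps $P_t$, $t\in I$. After a dilation we may assume
that $B$ has diameter at most $1$.

Let $0<a<\alpha$. Frostman's lemma \cite[Theorem 8.8]{M} provides a probability
measure $\mu$ on $B$ satisfying \eqref{frostman}. By Theorem \ref{tubes},
\[
\int_I\int h_\delta(y,t)^{1/4}\,d\mu(y)\,dt\lesssim\delta^{s/4}
\]
holds for $s=(a+\sigma)/2$ with $\sigma$ as in (i), and also, by H\"older's
inequality, for $s$ as in (ii). In either case, if $0<s'<s$ then
\[
\int_I\int\sum_{j\ge0}\big(2^{js'}h_{2^{-j}}(y,t)\big)^{1/4}\,d\mu(y)\,dt<\infty .
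\]
So for almost every $t$ the sum is finite for $\mu$-almost every $y$. Fix such a
$t$. Since $h_\delta$ increases with $\delta$, there are a constant $C$ and a Borel
set $E\subset B$ with $\mu(E)>0$ such that $h_\delta(y,t)\le C\delta^{s'}$ for
$y\in E$ and $0<\delta\le1$. If discs $U_i$ of diameters $\delta_i\le1$ cover
$P_t(B)$, it follows that
\[
0<\mu(E)\le\sum_i\mu\big(E\cap P_t^{-1}(U_i)\big)\le C\sum_i\delta_i^{s'} .
\]
Hence $\dim(P_t(B))\ge s'$. Along sequences of admissible parameters, $s'$ can be
made to approach $(\alpha+1)/2$ using (i) and $\min\{\alpha-1/2,2\}$ using (ii).
This proves the two dimension bounds.

If $\alpha>5/2$, choose $a>5/2$ and take $s=2$ in (ii). By Fatou's lemma, for
almost every $t$ we have $\liminf_{j\to\infty}4^jh_{2^{-j}}(y,t)<\infty$ for
$\mu$-almost every $y$. This says that the image of $\mu$ under $P_t$ has finite
lower density, with respect to area, at almost all of its points. Such a measure is
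absolutely continuous \cite[Theorem 2.12]{M}, so $P_t(B)$ has positive area. \qed

\section{Proof of Theorem \ref{tubes}}

We use $\mu$ only through \eqref{frostman} and its consequence, obtained by summing
over dyadic annuli,
\begin{equation}\label{energy}
\iint|x-z|^{-b}\,d\mu(x)\,d\mu(z)\lesssim1,\qquad 0<b<a .
\end{equation}
Curvature enters through the slope of the chords of $\phi$,
\[
k(t,u)=\int_0^1\phi'\big(t+\lambda(u-t)\big)\,d\lambda,
\qquad \phi(u)-\phi(t)=(u-t)\,k(t,u).
\]
Since $\phi''$ has constant sign, \eqref{phi} gives
\begin{equation}\label{slope}
|k|\le1,\qquad |\partial_uk|\ge m/2 .
\end{equation}

We begin with (i). For $w\in\bbR^3$ we have
\begin{equation}\label{difference}
P_t(w)-P_u(w)=(u-t)\,w_1\,\big(1,k(t,u)\big),
\end{equation}
and so the functional
\[
L_{t,u}(w)=\big(-k(t,u),1\big)\cdot P_t(w)=\big(-k(t,u),1\big)\cdot P_u(w)
\]
factors through both projections. Apply Lemma \ref{first} below twice, first with
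$g(u)=k(t,u)$ and $(q,p)=P_t(w)$, and then with $g(t)=(t,\phi(t))$ and $(q,p)=w$.
This gives
\begin{equation}\label{kaufman}
\int_I\int_I|L_{t,u}(w)|^{-\sigma}\,du\,dt
\lesssim\int_I|P_t(w)|^{-\sigma}\,dt\lesssim|w|^{-\sigma}.
\end{equation}

Now fix $t\ne u$. By Fubini's theorem,
\[
\int h_\delta(y,t)\,h_\delta(y,u)\,d\mu(y)=\iint\mu(Y_{x,z})\,d\mu(x)\,d\mu(z),
\]
where $Y_{x,z}$ is the intersection of two tubes,
\[
Y_{x,z}=\{y:\ |P_t(x-y)|\le\delta,\ |P_u(z-y)|\le\delta\}.
\]
If $w$ is the difference of two points of $Y_{x,z}$, then
$|P_t(w)|,|P_u(w)|\le2\delta$, and so $|w_1|\le4\delta/|t-u|$ by
\eqref{difference}. As $w=w_1\Gamma(t)+(0,P_t(w))$, the set $Y_{x,z}$ has diameter
$\lesssim\delta/|t-u|$, and \eqref{frostman} gives
$|t-u|^a\mu(Y_{x,z})\lesssim\delta^a$. Also, if $Y_{x,z}$ contains a point $y$, then
\[
|L_{t,u}(x-z)|\le|L_{t,u}(x-y)|+|L_{t,u}(z-y)|\le2\sqrt2\,\delta .
\]
Whether or not $Y_{x,z}$ is empty, we therefore have
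\[
|t-u|^a\,\mu(Y_{x,z})\lesssim\delta^{a+\sigma}\,|L_{t,u}(x-z)|^{-\sigma}.
\]
Integrating in $t,u,x,z$ and using \eqref{kaufman} and \eqref{energy}, we obtain
\[
A:=\int_I\int_I\int|t-u|^a\,h_\delta(y,t)\,h_\delta(y,u)\,d\mu(y)\,du\,dt
\lesssim\delta^{a+\sigma}.
\]
Finally, by the Cauchy--Schwarz inequality in $y$ and then H\"older's inequality,
\begin{align*}
\Big(\int\int_Ih_\delta(y,t)^{1/4}\,dt\,d\mu(y)\Big)^2
&\le\int\int_I\int_I\big(h_\delta(y,t)\,h_\delta(y,u)\big)^{1/4}\,du\,dt\,d\mu(y)\\
&\le A^{1/4}\Big(\int_I\int_I|t-u|^{-a/3}\,du\,dt\Big)^{3/4}.
\end{align*}
The last integral is finite because $a<3$. This proves (i).

For (ii), fix a Schwartz function $\psi\ge0$ on $\bbR^3$ with $\psi\ge1$ on
$[-1,1]^3$ and with $\widehat\psi$ supported in the unit ball. Put
$\Psi_t(w)=\psi\big(w_1,\delta^{-1}P_t(w)\big)$. The support of $\mu$ has diameter
at most $1$, so
\begin{equation}\label{fourier}
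\int h_\delta(y,t)\,d\mu(y)\le\iint\Psi_t(x-y)\,d\mu(x)\,d\mu(y)
=\int\widehat{\Psi_t}(\xi)\,|\widehat\mu(\xi)|^2\,d\xi .
\end{equation}
The substitution $w=w_1\Gamma(t)+(0,\delta v)$, $v\in\bbR^2$, shows that
\[
\widehat{\Psi_t}(\xi)
=\delta^2\,\widehat\psi\big(\xi\cdot\Gamma(t),\,\delta\xi_2,\,\delta\xi_3\big).
\]
This vanishes unless $|\xi\cdot\Gamma(t)|\le1$ and $|(\xi_2,\xi_3)|\le1/\delta$,
and these two conditions force $|\xi|\le4/\delta$. By Lemma \ref{second} below, and
since $s\le2$,
\[
\int_I|\widehat{\Psi_t}(\xi)|\,dt
\lesssim\delta^2\,|\xi|^{-1/2}\,\chi_{\{|\xi|\le4/\delta\}}
\lesssim\delta^s\,|\xi|^{s-5/2}.
\]
For $0<b<3$ the energy in \eqref{energy} is a positive constant multiple of
$\int|\widehat\mu(\xi)|^2|\xi|^{b-3}\,d\xi$; see \cite[Lemma 12.12]{M}. Taking
$b=s+1/2$ and integrating \eqref{fourier} over $I$ proves (ii). \qed

\section{Two lemmas}

\begin{lemma}\label{first}
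Let $0<\sigma<1$ and let $g:I\to\bbR^n$ be $C^1$, with $|g|\le2$ and
$|g_1'|\ge\kappa>0$. Then, for $q\in\bbR$ and $p\in\bbR^n$ not both zero,
\[
\int_I|p-q\,g(t)|^{-\sigma}\,dt\lesssim|(q,p)|^{-\sigma},
\]
with a constant depending only on $\sigma$ and $\kappa$.
\end{lemma}

\begin{proof}
If $|p|\ge4|q|$, the integrand is at most $(|p|/2)^{-\sigma}$, which suffices. If
$|p|<4|q|$, keep only the first coordinate and substitute $v=g_1(t)$. The integral
is then at most
\[
\kappa^{-1}|q|^{-\sigma}\int_{-2}^2|p_1/q-v|^{-\sigma}\,dv\lesssim|q|^{-\sigma}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{second}
For $\xi\in\bbR^3\setminus\{0\}$, the set $S=\{t\in I:|\xi\cdot\Gamma(t)|\le1\}$ has
measure $\lesssim|\xi|^{-1/2}$, with a constant depending only on $m$.
\end{lemma}

\begin{proof}
Let $S$ have measure $2\ell$, where we may assume $0<\ell\le1$. The compact set $S$
contains points $t<u<v$ with $u-t\ge\ell$ and $v-u\ge\ell$. Taking difference
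quotients of $\xi\cdot\Gamma$ over $[t,u]$ and over $[t,v]$ gives
\[
|\xi_2+\xi_3\,k(t,u)|\le2/\ell,\qquad |\xi_2+\xi_3\,k(t,v)|\le2/\ell .
\]
By \eqref{slope} we have $|k(t,v)-k(t,u)|\ge m\ell/2$, so subtracting yields
$|\xi_3|\le8/(m\ell^2)$. Then $|\xi_2|\le2/\ell+|\xi_3|$ and
$|\xi_1|\le1+|\xi_2|+|\xi_3|$. Hence $|\xi|\lesssim\ell^{-2}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHZ} T. B\'enard, W. He, and H. Zhang, \emph{Khintchine dichotomy and
Schmidt estimates for self-similar measures on $\bbR^d$}, arXiv:2508.09076.

\bibitem{E} M. B. Erdo\u{g}an, \emph{A note on the Fourier transform of fractal
measures}, Math. Res. Lett. \textbf{11} (2004), 299--313.

\bibitem{F} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of
projections}, Mathematika \textbf{29} (1982), 109--115.

\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of
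projections in $\bbR^3$}, Proc. London Math. Soc. \textbf{109} (2014), 353--381.

\bibitem{G} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague, and H. Wang,
\emph{On restricted projections to planes in $\bbR^3$}, Amer. J. Math.
\textbf{148} (2026), 915--960.

\bibitem{GS} A. Greenleaf and A. Seeger, \emph{Fourier integral operators with fold
singularities}, J. Reine Angew. Math. \textbf{455} (1994), 35--56.

\bibitem{H1} T. L. J. Harris, \emph{Improved bounds for restricted projection
families via weighted Fourier restriction}, Anal. PDE \textbf{15} (2022), no. 7;
arXiv:1911.00615.

\bibitem{H2} T. L. J. Harris, \emph{Restricted families of projections onto planes:
the general case of nonvanishing geodesic curvature}, Rev. Mat. Iberoam.
\textbf{39} (2023), 1863--1894.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika
\textbf{15} (1968), 153--155.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
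Cambridge University Press, 1995.

\bibitem{OO} D. Oberlin and R. Oberlin, \emph{Application of a Fourier restriction
theorem to certain families of projections in $\bbR^3$}, J. Geom. Anal.
\textbf{25} (2015), 1476--1491; arXiv:1307.5039.

\bibitem{O} T. Orponen, \emph{Hausdorff dimension estimates for restricted families
of projections in $\bbR^3$}, Adv. Math. \textbf{275} (2015), 147--183.

\bibitem{OV} T. Orponen and L. Venieri, \emph{Improved bounds for restricted
families of projections to planes in $\bbR^3$}, Int. Math. Res. Not. (2020);
arXiv:1711.08934.

\bibitem{W} T. Wolff, \emph{An improved bound for Kakeya type maximal functions},
Rev. Mat. Iberoam. \textbf{11} (1995), 651--674.

\end{thebibliography}

\end{document}
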